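\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\V}{Vert}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{A short proof of Varvarezos's obstruction to chirally cosmetic surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Varvarezos used immersed curves to constrain the slopes of opposite signs along which a knot with $\tau$ equal to its genus can have chirally cosmetic surgeries. We give a short proof of his theorem. The generators of the Heegaard Floer homology of a surgery on such a knot are indexed by two intervals of integers. These are nested for a negative slope and adjacent for a large positive slope, and the theorem follows. The same description shortens the proof that nontrivial L-space knots have no cosmetic surgeries along slopes of opposite signs.
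\end{abstract}

\section{Introduction}

Let $K\subset S^3$ be a knot, and let $S^3_r(K)$ be the result of Dehn surgery on $K$ with slope $r$. We write $-Y$ for $Y$ with its orientation reversed, and $\cong$ for orientation-preserving homeomorphism. Two surgeries with slopes $r\neq r'$ are \textit{purely cosmetic} if $S^3_r(K)\cong S^3_{r'}(K)$, \textit{chirally cosmetic} if $S^3_r(K)\cong -S^3_{r'}(K)$, and \textit{cosmetic} in either case.

Heegaard Floer homology places strong restrictions on purely cosmetic surgeries \cite{NW,Hans}, and a proof that nontrivial knots have none was recently announced \cite{OAI}. Chirally cosmetic surgeries do occur. Amphichiral knots and $(2,n)$-torus knots have them (see \cite{IIS}), and Ren \cite{Ren} has found chiral hyperbolic examples with slopes $\pm\frac1q$. Ozsv\'ath and Szab\'o showed that cosmetic slopes of the same sign can only produce L-spaces \cite{OSzRat}. For slopes of opposite signs, Ichihara, Ito and Saito \cite{IIS} conjecture that the following has a negative answer.

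\begin{ques}
Can a nontrivial knot have chirally cosmetic surgeries along slopes $r>0>r'$ with $r+r'\neq0$?
\end{ques}

The main theorem of Varvarezos \cite{Var} addresses this question when the invariant $\tau(K)$ equals the genus $g(K)$. It involves the number $\V(K)$ of vertical segments in the immersed curve invariant of $K$, which we identify with a sum of ranks in \eqref{eq:vert}. We prove it in the following form, which allows either orientation and has a strict inequality.

\begin{restatable}{thm}{main}\label{thm:main}
Let $K$ be a knot of genus $g>0$ with $\tau(K)=g$, and let $p,q>0>q'$ be integers. If $S^3_{p/q}(K)\cong\pm S^3_{p/q'}(K)$, then
\[
\frac pq<2g-1\qquad\text{and}\qquad 2p=(\V(K)+2g-1)(q+q').
\]
\end{restatable}

Together with finite type invariants, this obstruction has been applied to pretzel knots and Whitehead doubles \cite{Var} and to positive 2-bridge knots \cite{HLTZ,Ito}. We do not revisit those applications. Related constraints were derived independently in \cite{IIS} from the total rank of $\HF$.

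The substance of Theorem \ref{thm:main} is the inequality. Varvarezos obtains it by comparing the largest rank of $\HF$ in a single Spin$^c$ structure on the two sides, and we keep this idea. He estimates these ranks in two geometric lemmas, each split into cases according to how a line meets the immersed curve. These rest on the Spin$^c$-refined pairing theorem of \cite{HRW} and on putting the curves in minimal position. We replace all of this by one count in the mapping cone, Lemma \ref{lem:count}, which treats all nonzero slopes at once. Both estimates and the total rank are read off from it, and no pictures are needed.

The ingredients of the count are known. The vanishing of maps in the cone was used by Jabuka for knots with $\tau=g$ \cite{Jab1}, and by Hom, Lidman and Zufelt for L-space knots \cite{HLZ}. Lemma \ref{lem:count} repackages a special case of Jabuka's rank computation in \cite{Jab2}, and we prove it directly. Our contribution is the formulation by two intervals, which makes the comparison of slopes immediate.

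In the last section we use the same intervals to reprove a second result of \cite{Var}. That section is not needed for Theorem \ref{thm:main}.

\begin{restatable}{thm}{lspace}\label{thm:lspace}
Two surgeries on a nontrivial L-space knot whose slopes have opposite signs are never homeomorphic.
\end{restatable}

\section{The obstruction from Heegaard Floer homology}

\subsection{Knot Floer homology and the mapping cone}

We work over $\F=\Z/2\Z$, and $[a,b)$ denotes the set of integers $j$ with $a\le j<b$. Slopes are taken in lowest terms. This loses nothing in Theorem \ref{thm:main}: first homology forces $\gcd(p,q)=\gcd(p,q')$, and the conclusions are homogeneous.

For a rational homology sphere $Y$, each $\HF(Y,\mathfrak s)$ is relatively $\Z$-graded and has Euler characteristic $\pm1$. Reversing the orientation replaces it by its dual, which keeps the rank and negates the relative grading \cite{OSzProp}.

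Let $K$ have genus $g$ and knot Floer complex $C=CFK^\infty(K)$. For $s\in\Z$ put
\[
A_s=H_*\big(C\{\max(i,j-s)=0\}\big),\qquad a_s=\rk A_s,
\]
and let $v_s,h_s\colon A_s\to H_*(C\{i=0\})=\F$ be the usual vertical and horizontal maps. We use the following standard facts; see \cite{OSzRat} or \cite[Section 2]{HLZ}.
\begin{enumerate}
\item[(a)] $a_s\geq1$, since $A_s$ is $\HF$ of a large surgery in one Spin$^c$ structure.
\item[(b)] $v_s$ is an isomorphism for $s\geq g$.
\item[(c)] $v_s=0$ for $s<\tau(K)$. This is immediate from the definition of $\tau$, as $v_s$ factors through $H_*(C\{i=0,\ j\le s\})$.
\item[(d)] There is an isomorphism $A_s\cong A_{-s}$ that identifies $v_s$ with $h_{-s}$.
\end{enumerate}
We also use the hat version of the rational surgery formula.

\begin{thm}[Theorem 1.1 and Section 9 of \cite{OSzRat}]\label{thm:cone}
Let $n\neq0$ and $d>0$ be coprime. Define
\[
D\colon\bigoplus_{j\in\Z}A_{\fl{j/d}}\longrightarrow\bigoplus_{k\in\Z}\F e_k
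\]
by sending an element $x$ of the $j$th summand to $v_{\fl{j/d}}(x)\,e_j+h_{\fl{j/d}}(x)\,e_{j+n}$. Let $D_i$ be the part of $D$ with indices congruent to $i$ modulo $n$. The Spin$^c$ structures on $S^3_{n/d}(K)$ can be labelled by $i\in\Z/n\Z$ so that
\[
\HF(S^3_{n/d}(K),i)\cong\ker D_i\oplus\operatorname{coker}D_i.
\]
\end{thm}

Immersed curves enter only through the name $\V(K)$. To translate it, we quote from Hanselman \cite[Proposition 15]{Hans} that there is an integer $m$, depending only on $K$, such that
\begin{equation}\label{eq:hans}
\rk\HF(S^3_n(K))=\V(K)+|n-m|\qquad\text{for all integers }n\neq0.
\end{equation}

\subsection{Proof of the main obstruction}

Given a slope $n/d$ with $n\neq0$ and $d>0$, let
\[
W=[(1-g)d,\ gd),
\]
and let $I$ be the interval $[a,b)$ whose endpoints $a\le b$ are $(1-g)d+n$ and $gd$, in some order. Thus $W$ consists of the $j$ with $|\fl{j/d}|<g$, and $I$ has $|n-(2g-1)d|$ elements.

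\begin{lem}\label{lem:count}
If $\tau(K)=g>0$, then for each $i\in\Z/n\Z$,
\[
\rk\HF(S^3_{n/d}(K),i)=\sum_{j\in W,\ j\equiv i}a_{\fl{j/d}}\ +\ \#\{k\in I: k\equiv i\}.
\]
\end{lem}

\begin{proof}
By (b), (c) and (d), the map $v_s$ is an isomorphism for $s\geq g$ and zero otherwise, while $h_s$ is an isomorphism for $s\leq-g$ and zero otherwise. So $D$ vanishes on the summands with $j\in W$, which gives the first term. Every other summand is mapped isomorphically onto a single line: onto $\F e_j$ if $j\geq gd$, and onto $\F e_{j+n}$ if $j<(1-g)d$.

Hence $\F e_k$ is the image of one summand for each of the two conditions $k\geq gd$ and $k<(1-g)d+n$ that holds. For $k\notin I$ exactly one holds, and $k$ contributes nothing. For $k\in I$ both or neither hold, and $k$ contributes one dimension, to the kernel or the cokernel respectively.
\end{proof}

Summing over $i$ gives
\begin{equation}\label{eq:total}
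\rk\HF(S^3_{n/d}(K))=d\sum_{|s|<g}a_s+|n-(2g-1)d|.
\end{equation}
Adding the ranks at the slopes $n$ and $-n$ for a large integer $n$, and comparing with \eqref{eq:hans}, we see that
\begin{equation}\label{eq:vert}
\V(K)=\sum_{|s|<g}a_s.
\end{equation}

\main*

\begin{proof}
Put $M=\max_{|s|<g}a_s\geq1$. For the negative slope, $(n,d)=(-p,|q'|)$, we have $W\subset I$. By Lemma \ref{lem:count}, some Spin$^c$ structure on $S^3_{p/q'}(K)$ therefore has rank at least $M+1$.

Suppose that $p/q\geq2g-1$. For $(n,d)=(p,q)$, the interval $I$ then begins where $W$ ends, and together they consist of $p$ consecutive integers. Each residue class modulo $p$ thus contributes exactly one term in Lemma \ref{lem:count}, so every Spin$^c$ structure on $S^3_{p/q}(K)$ has rank at most $M$. This is a contradiction.

Hence $p/q<2g-1$. Equating total ranks by \eqref{eq:total} and \eqref{eq:vert} now gives
\[
q(\V(K)+2g-1)-p=-q'(\V(K)+2g-1)+p,
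\]
which is the stated equation.
\end{proof}

\begin{rmk}
The hypothesis on $\tau$ was used only to know that $v_s=0$ for $s<g$. So the theorem holds whenever $\nu(K)=g>0$, where $\nu(K)=\min\{s:v_s\neq0\}$.
\end{rmk}

\section{L-space knots}

The goal of this section is the following.

\lspace*

The strategy is that of \cite[Section 4]{Var}: match the generators for the two slopes and compare their average gradings. There the matching is built by adding punctures and shearing the plane. Here it comes from numbering $W$ and $I$ from their common right endpoint.

\subsection{Relative gradings}

After mirroring, we may assume that $K$ has a positive L-space surgery. Then $\tau(K)=g>0$ \cite{OSzLens}, and the following hold \cite[Sections 2 and 3]{HLZ}. Each $A_s$ has rank one and is the bottom of the tower $A_s^+\cong\F[U,U^{-1}]/U\F[U]$. The plus versions of $v_s$ and $h_s$ are multiplication by $U^{V_s}$ and $U^{V_{-s}}$, where the integers $V_s$ satisfy
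\[
V_s\geq V_{s+1},\qquad V_{-s}=V_s+s.
\]
Also $V_s>0$ for $s<g$, since otherwise $v_s$ would be an isomorphism.

Let $\alpha_j$ generate the $j$th summand of the domain of $D$. The isomorphism in Theorem \ref{thm:cone} respects the relative grading in which the plus version of $D$ has degree $-1$ \cite[Theorem 1.1]{OSzRat}. Since $U$ has degree $-2$, this means that
\begin{equation}\label{eq:gr}
\gr e_j-\gr\alpha_j=2V_{\fl{j/d}}-1,\qquad
\gr e_{j+n}-\gr\alpha_j=2V_{-\fl{j/d}}-1.
\end{equation}
When $n/d<2g-1$, the proof of Lemma \ref{lem:count} shows that the $\alpha_j$ with $j\in W$ and the $e_k$ with $k\in I$ form a basis of $\HF(S^3_{n/d}(K))$.

Suppose now that $S^3_{p/q}(K)\cong\pm S^3_{-p/t}(K)$ with $p,q,t>0$. By \eqref{eq:vert} we have $\V(K)=2g-1$, so Theorem \ref{thm:main} gives $p=(2g-1)(q-t)$. In particular $q>t$. Put
\[
N=(2g-1)t=(2g-1)q-p,\qquad f(k)=2V_{g-1-k}-1\quad(k\geq0),
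\]
so that $f$ is positive and nondecreasing. Write $Y_q=S^3_{p/q}(K)$ and $Y_t=-S^3_{-p/t}(K)$.

\begin{lem}\label{lem:zigzag}
For $d\in\{q,t\}$, the space $\HF(Y_d)$ has a homogeneous basis consisting of elements $x_u$ for $u\in[0,N+p)$ and $y_u$ for $u\in[0,N)$. The Spin$^c$ summands correspond to the classes of $u$ modulo $p$, and
\[
\gr y_u-\gr x_u=f\big(\fl{u/d}\big),\qquad
\gr y_u-\gr x_{u+p}=f\big(\fl{(N-1-u)/d}\big).
\]
\end{lem}

\begin{proof}
Put $j=gd-1-u$, so that $\fl{j/d}=g-1-\fl{u/d}$. For the slope $p/q$, the intervals $W$ and $I$ have $N+p$ and $N$ elements. Take $x_u=\alpha_j$ and $y_u=e_j$, and apply \eqref{eq:gr}, noting that $j-p=(1-g)q+(N-1-u)$.

For the slope $-p/t$, they have $N$ and $N+p$ elements. Take the dual basis $y_u=\alpha_j^*$ and $x_u=e_j^*$, which negates the gradings. Apply \eqref{eq:gr} again, noting that $j=(1-g)t+(N-1-u)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lspace}}

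For a rational homology sphere $Y$, the parity of the grading splits each $\HF(Y,\mathfrak s)$ into two parts, of ranks $k+1$ and $k$ for some $k\geq0$. Let $\delta(Y,\mathfrak s)$ be the sum of $\gr y-\gr x$ as $x$ runs over a homogeneous basis of the larger part and $y$ over one of the smaller part. This is $k(k+1)$ times the quantity $\Delta_{avg}$ of \cite{Var}. The sum $\delta(Y)=\sum_{\mathfrak s}\delta(Y,\mathfrak s)$ is an invariant of the oriented manifold, and $\delta(-Y)=-\delta(Y)$.

\begin{proof}[Proof of Theorem \ref{thm:lspace}]
Homeomorphic surgeries have slopes with the same numerator up to sign. So a counterexample gives $Y_q\cong\pm Y_t$ as above.

List the generators from Lemma \ref{lem:zigzag} in one Spin$^c$ structure, in increasing order of $u$, as $x^0,y^0,x^1,\dots,y^{k-1},x^k$. As $f$ takes odd values, the $x^l$ span the larger part. Comparing coefficients shows that
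\[
\delta(Y_d,\mathfrak s)=\sum_{l=0}^{k-1}\Big((k-l)(\gr y^l-\gr x^l)+(l+1)(\gr y^l-\gr x^{l+1})\Big).
\]
Therefore
\[
\delta(Y_d)=\sum_{u=0}^{N-1}\Big(\lambda_u\,f\big(\fl{u/d}\big)+\mu_u\,f\big(\fl{(N-1-u)/d}\big)\Big),
\]
with positive coefficients $\lambda_u,\mu_u$ that are the same for $d=q$ and $d=t$. Both $\delta(Y_q)$ and $\delta(Y_t)$ are positive, which excludes $Y_q\cong-Y_t$. Since $q>t$, each term for $Y_q$ is at most the corresponding term for $Y_t$.

If $g\geq2$, then $f(g)-f(g-2)=2(V_{-1}-V_1)=2$, so $f(c)>f(c-1)$ for some $c\in\{g-1,g\}$. The index $u=ct$ is less than $N$, and $\fl{u/q}<c=\fl{u/t}$. Hence $\delta(Y_q)<\delta(Y_t)$, which excludes $Y_q\cong Y_t$.

If $g=1$, then $K$ is the right-handed trefoil \cite{Ghi} and $q=t+p$. By \cite{Mos}, the two surgeries are Seifert fibered over the orbifolds $S^2(2,3,6t+5p)$ and $S^2(2,3,6t+p)$. These are hyperbolic, so the quotients of the two fundamental groups by their centers are the corresponding triangle groups. The largest orders of torsion elements in these groups differ, so the surgeries are not homeomorphic.
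\end{proof}

\end{document}
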